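\documentclass[reqno]{amsart}
\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\CL}{\mathcal{C}_\ell}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{Quantum root lattices and the reconstruction of quantum Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Wu matched the eigenvalues of quantum Coxeter elements with the spectrum of a representation of the Verlinde algebra. We lift their correspondence from spectra to diagrams. For every simple Lie algebra and every level, a natural quantum Dynkin diagram, such as the quiver of a module category, is determined by its quantum root system together with the Coxeter translations. We also prove the correspondence of exponents over every commutative ring. In type $ADE$ with prime quantum Coxeter number, the root system can be replaced by the lattice it spans. This fails in general: two different diagrams over $\ssl_3$ give the lattice $E_8^3$ with the same translations. Over $\ssl_3$ the quantum root lattice defines a principally polarized abelian variety, which for the type $A$ diagram is the Jacobian of the Fermat curve.
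\end{abstract}

\maketitle

\section{Introduction}

In 1951, Coxeter computed the eigenvalues of the product of the simple reflections from the spectrum of the diagram \cite{Cox51}. In 1987, the resulting exponents of the $ADE$ diagrams reappeared on the diagonals of the modular invariants of quantum $\ssl_2$ \cite{CIZ87}. Kac and Gannon asked what becomes of these exponents when $\ssl_2$ is replaced by another simple Lie algebra $\g$; see \cite{LW} for the history.

In 2018, Liu and Wu gave an answer \cite{LW}. To a graded unital *-representation of the Verlinde algebra of $\g$ at level $\ell$ they attached a quantum root space. It contains a quantum root system, and the root lattice of $\g$ acts on it by translations, which we call Coxeter translations. Their main theorem says that the joint spectrum of these translations, with multiplicities, is the joint spectrum of the adjacency matrices. Their quantum Coxeter elements are the translations by long roots, which generate all Coxeter translations when $\g$ is of type $ADE$.

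That theorem sees a diagram only through its spectrum. Over $\ssl_2$ nothing is lost, since a connected $ADE$ diagram is determined by its exponents. In higher rank this is false: there are three isospectral graphs over $\ssl_3$ at level $9$ \cite{DZ90}. In the $ADE$ Lie theory, the equality of exponents is only one part of a correspondence between Dynkin diagrams and root systems, and one would like to recover the diagram itself.

In this paper, we prove that \emph{the quantum root system with its Coxeter translations is a complete invariant of a natural quantum Dynkin diagram} (Theorem \ref{thm:main}). This holds for every simple Lie algebra and every level, with or without a grading, so it applies to the quiver of every module category. We determine all isomorphisms as well. The precise statements are collected in \S\ref{sec:summary}.

The proof requires working over $\Z$. In \S\ref{sec:lattice} we find a basis of roots for the quantum root lattice, and we compute its dual lattice and its determinant. This gives the correspondence of exponents over every commutative ring (Theorem \ref{thm:ring}); the theorem of Liu and Wu is the case of $\CC$.

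The strongest statement one could hope for would use only the lattice and the translations, as is possible over $\ssl_2$. In \S\ref{sec:prime} we prove it for $\g$ of type $ADE$ when the quantum Coxeter number is a prime, or a prime power coprime to the order of the Weyl group. In \S\ref{sec:examples} we disprove it in general. We also show there that the translations cannot be omitted, and that the long roots are not enough outside type $ADE$. Finally, in \S\ref{sec:fermat} we realize the exponents over $\ssl_3$ on the tangent space of a principally polarized abelian variety.

\section{Background}

In 1980, Gabriel described $ADE$ root systems by additive functions on Auslander--Reiten quivers \cite{Gab80}; see \cite{Dor93,KT10} for the relation with quantum $\ssl_2$ and the Coxeter element. In 1995, Zuber attached a reflection group to a graph over $\ssl_n$ and expressed the eigenvalues of its Coxeter element by the exponents \cite{Zub96}. His space has one basis vector for each vertex and a form which is usually indefinite, so it differs from the one used here.

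In 2000, Ocneanu introduced higher roots \cite{Ocn02}. They are the quantum roots of \cite{LW}, where their inner product formula is proved by Fourier duality. Coquereaux computed Gram matrices and theta series of their lattices for a number of graphs over $\ssl_3$, and recorded a formula for the rank announced by Ocneanu \cite{Coq17,Coq24}. We do not know of an earlier structure theorem for these lattices, or of a reconstruction theorem beyond $\ssl_2$.

Our description of the lattice is modelled on the passage from a compact group to its maximal torus in equivariant $K$-theory \cite{Ste75,KL87,HLS10}. The argument for prime numbers uses a form of Minkowski's lemma, as in Kitaoka's work on scalar extensions of lattices \cite[Chapter 7]{Kit93}.

In 1993, Ruelle, Thiran and Weyers noticed that the parity rule for $\ssl_3$ modular invariants also governs the simple factors of the Jacobians of Fermat curves \cite{RTW93}. This coincidence was explored in \cite{BCIR97}. Theorem \ref{thm:fermat} gives a relation between the two subjects on the level of polarized lattices. It uses Pham's computation of the intersection form \cite{Pha65,Loo10}.

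\section{Preliminaries}

Let $\g$ be a simple complex Lie algebra, with simple roots $\alpha_i$, fundamental weights $\omega_i$ and Weyl vector $\rho$. Let $W$ be the {\bf Weyl group}, with simple reflections $s_i$ and sign character $\varepsilon$. We normalize the form $(\cdot,\cdot)$ so that long roots have square length $2$, and put $\alpha^\vee=2\alpha/(\alpha,\alpha)$. Then
$$Q^\vee\subseteq Q\subseteq P,$$
where $P$ is the {\bf weight lattice}, $Q$ is the {\bf root lattice}, and the {\bf coroot lattice} $Q^\vee$ is spanned by the long roots.

Put $S=\Z[P]$, with basis $e^\lambda$ and involution $\overline{e^\lambda}=e^{-\lambda}$. The ring $R=S^W$ has the irreducible characters $\chi_\lambda$ as a basis, and it is the polynomial ring on the $\chi_{\omega_i}$. The {\bf Weyl denominator} is
$$D=\sum_{w\in W}\varepsilon(w)e^{w\rho}=e^{\rho}\prod_{\alpha>0}(1-e^{-\alpha}).$$
We use two $R$-linear maps from $S$ to $R$:
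$$\Tr(f)=\sum_{w\in W}w(f),\qquad J(f)=\sum_{w\in W}w(f/D).$$
The Weyl character formula reads $J(e^{\lambda+\rho})=\chi_\lambda$.

Steinberg \cite{Ste75} constructed weights $\lambda_w$, $w\in W$, with $\lambda_1=0$, such that the $e^{\lambda_w}$ form a basis of $S$ over $R$ and $\det(e^{v\lambda_w})_{v,w}=\pm D^{|W|/2}$. This is the {\bf Steinberg basis}. It follows that the pairing $J(fg)$ has Gram determinant $\pm1$; see also \cite[1.6]{KL87}. The $e^{-\lambda_w}$ form a basis too, so there are $f_w\in S$ with
\begin{equation}\label{eq:dual}
J(e^{-\lambda_v}f_w)=\delta_{v,w}.
\end{equation}

Fix a level $\ell$. The {\bf quantum Coxeter number} $n_c$ is the sum of $\ell$ and the dual Coxeter number. The characters of the finite group $P_\ell=P/n_cQ^\vee$ are
$$t_\kappa:\lambda\mapsto t_\kappa^\lambda=e^{2\pi i(\kappa,\lambda)/n_c},\qquad \kappa\in P_\ell.$$
They form a group $T_\ell$, and we view elements of $S$ as functions on $T_\ell$. Let $T_{\ell,0}$ be the set of $t$ with $t^\alpha\ne1$ for all roots $\alpha$. The {\bf alcove} $\CL$ is the set of $\kappa\in P$ with $0<(\kappa,\alpha)<n_c$ for all $\alpha>0$. The {\bf Verlinde ring} $R_\ell$ is the ring of restrictions of elements of $R$ to $T_{\ell,0}$. It is graded by $P/Q$. The following facts are standard; see \cite[Chapter 13]{Kac90} and \cite[\S5]{LW}.
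\begin{itemize}
\item[(V1)] $W$ acts freely on $T_{\ell,0}$, and the $t_\kappa$ with $\kappa\in\CL$ represent the orbits.
\item[(V2)] The $\chi_{\kappa-\rho}$ with $\kappa\in\CL$ form a basis of $R_\ell$. In $R_\ell$ we have $J(e^\lambda)=\varepsilon(w)\chi_{\kappa-\rho}$ if $\lambda=w\kappa$ in $P_\ell$ with $\kappa\in\CL$, and $J(e^\lambda)=0$ if $\lambda$ is not of this form.
\item[(V3)] The numbers $d_\kappa=\chi_{\kappa-\rho}(t_\rho)$, $\kappa\in\CL$, are positive, and $\sum_{\kappa\in\CL}d_\kappa\chi_{\kappa-\rho}$ vanishes on $T_{\ell,0}\setminus Wt_\rho$.
\end{itemize}

Fix a lattice $A$ with $Q\subseteq A\subseteq P$. A {\bf representation} $\Pi$ is a unital *-representation of $R_\ell$ on a finite dimensional Hilbert space $\hil$, which has an orthogonal grading by $P/A$ such that $\Pi(\chi_\lambda)$ has degree $\lambda$. The cases $A=P$ and $A=Q$ are the US-reps and the GUS-reps of \cite{LW}. Inner products are linear in the second variable. For $t\in T_\ell$, let $E_t$ be the orthogonal projection onto
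$$\hil_t=\{v\in\hil:\Pi(\chi)v=\chi(t)v\text{ for all }\chi\in R\},$$
and put $m_\Pi(t)=\dim\hil_t$. Since $R$ separates $W$-orbits, $\hil_t=0$ for $t\notin T_{\ell,0}$, and $\hil=\bigoplus_{\kappa\in\CL}\hil_{t_\kappa}$.

\begin{definition}
An integral diagram $G=(\Pi,B)$ is a representation with a homogeneous orthonormal basis $B$ such that $M=\Z B$ is stable under $\Pi(R)$. It is natural if the matrices $\Pi(\chi_{\kappa-\rho})$, $\kappa\in\CL$, have nonnegative entries. It is connected if no proper nonempty subset of $B$ spans a subrepresentation.

A signed isomorphism $\psi:G\to G'$ is an isometry $M\to M'$ that intertwines $\Pi$ and $\Pi'$. It is an isomorphism if $\psi(B)=B'$.
\end{definition}

Natural diagrams are also called nimreps. They include the natural quantum Dynkin diagrams of \cite{LW} and, for $A=P$, the quivers of all module categories. A signed isomorphism of connected diagrams shifts all degrees by the same element of $P/A$. Whenever two diagrams are compared, they have the same $\g$, $\ell$ and $A$.

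\section{Quantum root lattices}\label{sec:lattice}

We recall the construction of \cite[\S8]{LW}. Give $\CC[P_\ell]$ the inner product for which the $e^\lambda$ are orthonormal. The {\bf full quantum root space} is
$$V=\{F\in\CC[P_\ell]\otimes\hil:(\chi\otimes1)F=(1\otimes\Pi(\chi))F\text{ for all }\chi\in R\}.$$
It is an $S$-module. The {\bf translation} $\vartheta_\lambda$ is multiplication by $e^\lambda$; it is denoted by $\tilde\vartheta_{-\lambda}$ in \cite{LW}. For $v\in\hil$, let $\hat v$ be $|P_\ell|^{1/2}$ times the orthogonal projection of $1\otimes v$ to $V$. The equations of $V$ are homogeneous for the total $P/A$-grading. Hence $V$ is graded, and $v\mapsto\hat v$ preserves degrees.

\begin{definition}
The full quantum root system of an integral diagram is
$$\cS=\{\pm e^\lambda\hat u:\lambda\in P,\ u\in B\},$$
and the full quantum root lattice is $\Lambda=\Z\cS$. The parts of degree zero $V_0$, $\cS_0$ and $\Lambda_0$ are the quantum root space, the quantum root system and the quantum root lattice. The Coxeter translations are the operators $\vartheta_\lambda$ on $V_0$ with $\lambda\in A$.
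\end{definition}

As in \cite{Coq17}, we have added the negatives of the roots of \cite{LW}. This only weakens the hypothesis of Theorem \ref{thm:main}. We have orthogonal decompositions
\begin{equation}\label{eq:induced}
V=\bigoplus_{\nu\in P/A}e^\nu V_0,\qquad\Lambda=\bigoplus_{\nu\in P/A}e^\nu\Lambda_0,\qquad \cS=\bigsqcup_{\nu\in P/A}e^\nu\cS_0.
\end{equation}
So a linear map $\phi:V_0\to V_0'$ that commutes with the Coxeter translations extends uniquely to an $S$-linear map $V\to V'$. We denote the extension by $\phi$ too.

The next proposition restates the Fourier duality of \cite[\S8]{LW} in the form that we need.

\begin{proposition}\label{prop:fourier}
There is a unitary identification $V=\bigoplus_{t\in T_{\ell,0}}\hil_t$ in which $f\in S$ acts on the summand $t$ by $f(t)$, and $\hat v=(E_tv)_t$. Consequently:
\begin{itemize}
\item[(1)] $\dim V=|W|\dim\hil$, the operator $D$ is invertible on $V$, and $\chi\hat v=\widehat{\Pi(\chi)v}$ for $\chi\in R$.
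\item[(2)] $W$ acts unitarily on $V$, with $w(fx)=w(f)w(x)$ and $V^W=\{\hat v:v\in\hil\}$.
\item[(3)] For $f,g\in S$ and $u,v\in\hil$,
\begin{equation}\label{eq:inner}
\langle f\hat u,g\hat v\rangle=\langle u,\Pi(\Tr(\bar fg))v\rangle,\qquad
\langle f\hat u,D^{-1}g\hat v\rangle=\langle u,\Pi(J(\bar fg))v\rangle.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
The map $e^\lambda\otimes v\mapsto|P_\ell|^{-1/2}(t^\lambda v)_t$ is a unitary from $\CC[P_\ell]\otimes\hil$ onto $\bigoplus_{t\in T_\ell}\hil$. It turns the equations of $V$ into the condition that the component $t$ lies in $\hil_t$. This gives the identification and (1). Since $\hil_{wt}=\hil_t$, we can put $(wx)_t=x_{w^{-1}t}$, and (2) follows. For any function $\varphi$ on $T_{\ell,0}$ we have
$$\langle\hat u,\varphi\hat v\rangle=\sum_{\kappa\in\CL}\Big(\sum_{w\in W}\varphi(wt_\kappa)\Big)\langle u,E_{t_\kappa}v\rangle.$$
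Taking $\varphi=\bar fg$ and $\varphi=\bar fg/D$ gives (3).
\end{proof}

In particular $\langle\hat u,\hat v\rangle=|W|\langle u,v\rangle$, and the inner product is integral on $\Lambda$. We write $\Lambda_0^*\subset\RR\Lambda_0$ for the dual lattice.

\begin{theorem}\label{thm:lattice}
Let $G$ be an integral diagram.
\begin{itemize}
\item[(1)] The roots $e^{\lambda_w}\hat u$, for $w\in W$ and $u\in B$, form a basis of $\Lambda$ over $\Z$ and of $V$ over $\CC$. Those of degree zero form a basis of $\Lambda_0$. Moreover,
$$\Lambda\cong S\otimes_RM,\qquad\Lambda^W=\widehat M.$$
\item[(2)] The form $\Omega(x,y)=\langle x,D^{-1}y\rangle$ is integral and unimodular on $\Lambda$.
\item[(3)] We have
$$\prod_{\alpha>0}(1-\vartheta_\alpha)\,\Lambda_0^*=\Lambda_0,\qquad
\det\Lambda_0=\prod_{\kappa\in\CL}|D(t_\kappa)|^{m_\Pi(t_\kappa)|W|/[P:A]}.$$
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:fourier}(1), $f\otimes u\mapsto f\hat u$ is a surjection $S\otimes_RM\to\Lambda$. So the roots $e^{\lambda_w}\hat u$ span $\Lambda$. By \eqref{eq:inner}, $\Omega$ is integral on $\Lambda$, and by \eqref{eq:dual},
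$$\Omega(e^{\lambda_w}\hat u,f_{w'}\hat v)=\delta_{w,w'}\delta_{u,v},\qquad u,v\in B.$$
Hence these roots are linearly independent over $\CC$, the surjection is bijective, and $\Omega$ is unimodular. The number of these roots is $\dim V$. A $W$-invariant vector is a linear combination of the $\hat u$, which belong to the basis. So it lies in $\Lambda$ exactly when its coefficients are integers. This proves (1) and (2).

Part (2) says that $D\Lambda^*=\Lambda$. The element $\prod_{\alpha>0}(1-e^\alpha)$ has degree zero and differs from $D$ by a unit of $S$, which gives the first formula in (3). The second follows from $(\det\Lambda_0)^{[P:A]}=[\Lambda^*:\Lambda]=|\det(D|_V)|$.
\end{proof}

We now prove the correspondence of exponents with arbitrary coefficients.

\begin{theorem}\label{thm:ring}
Let $G$ be an integral diagram, $k$ a commutative ring and $L$ a $k[P]$-module. Then
$$\Hom_{k[A]}(L,k\otimes\Lambda_0)\cong\Hom_{k\otimes R}(L,k\otimes M).$$
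In particular, for every homomorphism $t:P\to k^\times$,
$$\{x\in k\otimes\Lambda_0:\vartheta_\lambda x=t^\lambda x,\ \forall\,\lambda\in A\}\cong\{v\in k\otimes M:\Pi(\chi)v=\chi(t)v,\ \forall\,\chi\in R\}.$$
\end{theorem}

\begin{proof}
The pairing $J(fg)$ identifies the $S$-modules $S$ and $\Hom_R(S,R)$. Since $S$ is free of finite rank over $R$, Theorem \ref{thm:lattice}(1) gives
$$k\otimes\Lambda\cong S\otimes_R(k\otimes M)\cong\Hom_R(S,k\otimes M).$$
By adjunction, $\Hom_{k[P]}(L,k\otimes\Lambda)\cong\Hom_{k\otimes R}(L,k\otimes M)$. By \eqref{eq:induced}, $k\otimes\Lambda$ is induced from the $k[A]$-module $k\otimes\Lambda_0$. It is also coinduced, as $[P:A]$ is finite. So $\Hom_{k[P]}(L,k\otimes\Lambda)\cong\Hom_{k[A]}(L,k\otimes\Lambda_0)$. For the last statement, let $P$ act on $L=k$ through $t$.
\end{proof}

\begin{remark}
For $k=\CC$ the proof works for every representation, with $V_0$ and $\hil$ in place of $k\otimes\Lambda_0$ and $k\otimes M$. It shows that $t|_A$ has multiplicity $m_\Pi(t)$ in $V_0$. Restricting to subgroups of $A$ gives the multiplicity formulas of \cite[\S8]{LW}. Theorem \ref{thm:ring} also covers the fields whose characteristic divides $|P_\ell|$, where there is no Fourier transform.
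\end{remark}

\section{Reconstruction of diagrams}

By Theorem \ref{thm:lattice}(1), the diagram can be read off from the action of $W$ on $\Lambda$. This action is not among our data, and we recover it up to a translation. The first lemma is well known for nimreps; see \cite{Gan02}.

\begin{lemma}\label{lem:PF}
If $G$ is natural and connected, then $\hil_{t_\rho}$ is spanned by a unit vector $\xi=\sum_{u\in B}\xi_uu$ with all $\xi_u>0$. If $\psi$ is a signed isomorphism of connected natural diagrams, then $\psi$ or $-\psi$ is an isomorphism.
\end{lemma}

\begin{proof}
By (V3), $E_{t_\rho}$ is a positive multiple of $\sum_\kappa d_\kappa\Pi(\chi_{\kappa-\rho})$. So its entries are nonnegative and its diagonal is positive. Its columns are eigenvectors of the symmetric nonnegative matrix $\sum_\kappa\Pi(\chi_{\kappa-\rho})$, which is irreducible since $G$ is connected. By the Perron--Frobenius theorem, they are all multiples of one positive vector. A signed isomorphism is a signed permutation matrix that sends $\xi$ to $\pm\xi'$, so all its signs agree.
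\end{proof}

\begin{lemma}\label{lem:invariant}
Let $\mu\in P$. If $t^\mu$ has the same value for all $t\in Wt_\rho$, then $\mu$ is fixed by $W$ in $P_\ell$.
\end{lemma}

\begin{proof}
By assumption, $(w\mu,\rho)$ is independent of $w$ modulo $n_c\Z$. So for all $w$ and $i$,
$$(w\mu,\alpha_i)=(w\mu,\alpha_i)(\alpha_i^\vee,\rho)=(w\mu-s_iw\mu,\rho)\in n_c\Z.$$
In particular $\mu-s_i\mu=(\mu,\alpha_i)\alpha_i^\vee\in n_cQ^\vee$.
\end{proof}

A signed isomorphism $\psi$ induces the $S$-linear isometry $\hat\psi:V\to V'$ given by $f\hat u\mapsto f\widehat{\psi u}$.

\begin{theorem}\label{thm:main}
Let $G$ and $G'$ be connected natural diagrams over any simple Lie algebra $\g$ at any level $\ell$. Let $\phi:V_0\to V_0'$ be a linear isomorphism that commutes with the Coxeter translations and maps $\cS_0$ into $\cS_0'$. Then
$$\phi=\pm\vartheta_\nu\hat\psi$$
for an isomorphism $\psi:G\to G'$ and a weight $\nu\in P$. Conversely, every isomorphism $\psi$ arises in this way. Thus $G\cong G'$ if and only if $(\cS_0,\vartheta)\cong(\cS_0',\vartheta)$.
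\end{theorem}

\begin{proof}
Extend $\phi$ to $V$. It maps $\cS$ into $\cS'$, so for each $u\in B$ we can write
$$\phi(\hat u)=\epsilon_ue^{\mu_u}\widehat{u'},\qquad\epsilon_u=\pm1,\quad\mu_u\in P,\quad u'\in B'.$$
Since $\phi$ is $S$-linear, it maps the summand $t$ of $V$ onto the summand $t$ of $V'$. For $t\in Wt_\rho$ these summands are $\CC\xi$ and $\CC\xi'$, and $\phi$ acts by $\xi\mapsto c_t\xi'$ with $c_t\neq0$. Comparing the components at $t$, we get
$$c_t\,\xi_u=\epsilon_u\,t^{\mu_u}\xi'_{u'},\qquad t\in Wt_\rho.$$
Fix $v\in B$ and put $\nu=\mu_v$. Dividing the equation for $u$ by the one for $v$ shows that $t^{\mu_u-\nu}$ is independent of $t\in Wt_\rho$. By Lemma \ref{lem:invariant}, the root
$$e^{-\nu}\phi(\hat u)=\epsilon_ue^{\mu_u-\nu}\widehat{u'}$$
is fixed by $W$. By Theorem \ref{thm:lattice}(1), it equals $\widehat{\psi u}$ for some $\psi u\in M'$. Roots have square length $|W|$, so $\psi u$ is a unit vector, that is, $\psi u\in\pm B'$.

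The linear map $\psi$ is injective and intertwines $\Pi$ and $\Pi'$, because $e^{-\nu}\phi$ is injective and $R$-linear. Also $|B|=|B'|$, since $\dim V=\dim V'$. So $\psi$ is a signed isomorphism, and $\phi=\vartheta_\nu\hat\psi$ by $S$-linearity. By Lemma \ref{lem:PF}, one of $\pm\psi$ is an isomorphism.

Conversely, an isomorphism $\psi$ shifts degrees by the class of $-\nu$ for some $\nu\in P$. Then $\vartheta_\nu\hat\psi$ maps $\cS_0$ onto $\cS_0'$.
\end{proof}

\begin{remark}
The last statement also holds for disconnected natural diagrams. Roots from different components are orthogonal. If $u$ and $v$ lie in one component, then $\lambda\mapsto\langle\hat u,e^\lambda\hat v\rangle$ is not identically zero, since its Fourier coefficient at $t_\rho$ is $\xi_u\xi_v$. So the components correspond to the minimal nonempty translation invariant subsets of $\cS$ that are orthogonal to their complements.
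\end{remark}

For $\g=\ssl_2$, $A=Q$ and an $ADE$ Dynkin diagram $G$, the results so far have the following classical meaning:
\begin{enumerate}
\item $\cS_0$, $\Lambda_0$ and $\Lambda_0^*$ are the root system, the root lattice and the weight lattice of $G$, and $c=\vartheta_{\alpha_1}$ is a Coxeter element;
\item the basis in Theorem \ref{thm:lattice}(1) consists of the simple roots, with the signs changed on one color class;
\item Theorem \ref{thm:lattice}(3) says that $1-c$ maps the weight lattice onto the root lattice;
\item Theorem \ref{thm:main} with $G=G'$ computes the centralizer of $c$ in the automorphism group of the root system; compare \cite{Spr74}.
\end{enumerate}

\section{Prime quantum Coxeter numbers}\label{sec:prime}

In this section we forget the roots and keep only the Euclidean lattice $\Lambda_0$ with its Coxeter translations. No positivity is needed. We start with a version of Minkowski's lemma.

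\begin{lemma}\label{lem:minkowski}
Let $\zeta$ be a root of unity of prime order $p$, and let $L$ be a finitely generated torsion-free $\Z[\zeta]$-module. Let $g$ be an automorphism of $L$ of finite order with $(g-1)L\subseteq(\zeta-1)L$. Then $L=\bigoplus_{k=0}^{p-1}\ker(g-\zeta^k)$.
\end{lemma}

\begin{proof}
The operator $y=(g-1)/(\zeta-1)$ preserves $L$. So $(\eta-1)/(\zeta-1)$ is an algebraic integer for every eigenvalue $\eta$ of $g$. If $\eta\ne1$, the $p$-adic valuation of $\eta-1$ is $1/(p^{a}-p^{a-1})$ when $\eta$ has order $p^a$, and it is zero when the order is not a power of $p$. Hence $\eta^p=1$. As $g$ is diagonalizable, $\prod_{k=0}^{p-1}(y-y_k)=0$, where $y_k=(\zeta^k-1)/(\zeta-1)$. The differences $y_j-y_k$, $j\ne k$, are units of $\Z[\zeta]$. By Lagrange interpolation, the spectral projections of $y$ preserve $L$.
\end{proof}

\begin{theorem}\label{thm:prime}
Let $\g$ be of type $ADE$, and let $n_c=p^a$ with $p$ prime. Let $G$ and $G'$ be connected integral diagrams, and let $\phi:\Lambda_0\to\Lambda_0'$ be a bijective isometry that commutes with the Coxeter translations.
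\begin{itemize}
\item[(1)] If $a=1$, then $\phi=\vartheta_\nu\hat\psi$ for a signed isomorphism $\psi:G\to G'$ and some $\nu\in P$. In particular $\phi(\cS_0)=\cS_0'$.
\item[(2)] If $p$ does not divide $|W|$, then there is a signed isomorphism $G\to G'$.
\end{itemize}
In both cases, $G\cong G'$ if the diagrams are natural.
\end{theorem}

\begin{proof}
Extend $\phi$ to an $S$-linear isometry $\Lambda\to\Lambda'$. If such an isometry commutes with $W$, then it maps $\widehat M$ onto $\widehat{M'}$ by Theorem \ref{thm:lattice}(1). So it equals $\hat\psi$ for a signed isomorphism $\psi$. We correct $\phi$ so that it commutes with $W$. Since $e^\lambda-e^{s_i\lambda}$ is divisible by $1-e^{\alpha_i}$ in $S$,
\begin{equation}\label{eq:cong}
(1-s_i)\Lambda\subseteq(1-e^{\alpha_i})\Lambda,
\end{equation}
and the same holds for $\Lambda'$.

(1) Put $c_i=\vartheta_{\alpha_i}$. All roots are long, so $c_i^p=1$. Also $1-c_i$ is invertible on $V$. Hence $c_i$ makes $\Lambda$ a torsion-free $\Z[\zeta]$-module, and $(1-c_i)^{p-1}\Lambda=p\Lambda$.

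We claim that an $S$-linear orthogonal projection $q$ that preserves $\Lambda$ is $0$ or $1$. The operator $d=q-s_iqs_i$ is $S$-linear and self-adjoint, with norm at most $1$. By \eqref{eq:cong}, $d\Lambda\subseteq(1-c_i)\Lambda$. So $d^{p-1}/p$ preserves $\Lambda$. It has norm less than $1$, so it is nilpotent, and therefore $d=0$. Thus $q$ commutes with $W$ and preserves $\widehat M$. An orthogonal projection with an integer matrix in the orthonormal basis $B$ is diagonal. Since $G$ is connected, $q$ is $0$ or $1$ on $\widehat M$, and hence on $\Lambda$.

Now $g_i=\phi^{-1}s_i\phi s_i$ is an $S$-linear isometry of $\Lambda$, so it has finite order. By \eqref{eq:cong}, it acts trivially on $\Lambda/(1-c_i)\Lambda$. Lemma \ref{lem:minkowski} gives $\Lambda=\bigoplus_k\ker(g_i-c_i^k)$. The summands are $S$-submodules. They are orthogonal, because the commuting unitaries $(c_i,g_i)$ have joint eigenvalues $(z,z^k)$ on the summand $k$, with $z$ of order $p$. By the claim, $g_i=c_i^{-k_i}$ for some integer $k_i$. Put $\nu=\sum_ik_i\omega_i$. Then
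$$s_i(e^{-\nu}\phi)s_i=e^{-\nu+k_i\alpha_i}\phi g_i=e^{-\nu}\phi$$
for all $i$. So $e^{-\nu}\phi$ commutes with $W$.

(2) Let $I\subset S$ be the ideal generated by the $1-e^\alpha$ for all roots $\alpha$. Since $\vartheta_\alpha^{p^a}=1$, each $1-\vartheta_\alpha$ is nilpotent modulo $p$. So $I^n\Lambda\subseteq p\Lambda$ for large $n$. Let $U$ be the finite group of $S$-linear isometries of $\Lambda$ that act trivially on $\Lambda/I\Lambda$. Its elements are unipotent modulo $p$, so $U$ is a $p$-group. It is normalized by $W$.

By \eqref{eq:cong}, $w\mapsto\phi^{-1}w\phi w^{-1}$ is a $1$-cocycle on $W$ with values in $U$. The orders of $W$ and $U$ are coprime, so it is a coboundary by the Schur--Zassenhaus theorem. That is, there is $g\in U$ with $\phi^{-1}w\phi=gwg^{-1}$ for all $w$. Then $\phi g$ commutes with $W$.

The last statement follows from Lemma \ref{lem:PF}.
\end{proof}

\section{Isospectral diagrams}\label{sec:examples}

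We now show that the roots, the Coxeter translations, and the translations by short roots are each needed in Theorem \ref{thm:main}. We first construct the examples without a grading, and then use two lemmas.

For an ungraded diagram $G$, the {\bf graded cover} $\widetilde G$ is the $P/Q$-graded diagram with basis $B\times P/Q$ on which $\chi_\lambda$ acts by $(u,\gamma)\mapsto(\Pi(\chi_\lambda)u,\gamma+\lambda)$. It is natural if $G$ is. It is connected if $\omega_1$ generates $P/Q$ and $\Pi(\chi_{\omega_1})$ is an irreducible matrix with a nonzero diagonal entry.

\begin{lemma}\label{lem:cover}
The quantum root system of $\widetilde G$ is isometric to the full quantum root system of $G$, compatibly with the translations by $Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:inner}, the map $e^\lambda\widehat{(u,-\lambda)}\mapsto e^\lambda\hat u$ preserves inner products.
\end{proof}

For an integer $k$, let $\Psi^k$ be the ring endomorphism $e^\lambda\mapsto e^{k\lambda}$ of $S$.

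\begin{lemma}\label{lem:adams}
Let $G$ and $G'$ be ungraded integral diagrams, and let $k$ be coprime to $|P_\ell|$. Suppose that a bijective isometry $\pi:M'\to M$ satisfies $\pi\Pi'(\chi_{\omega_i})=\Pi(\Psi^k\chi_{\omega_i})\pi$ for all $i$. Then there is an isometry from $\cS'$ onto $\cS$ that carries $\vartheta_\lambda$ to $\vartheta_{k\lambda}$.
\end{lemma}

\begin{proof}
The relation holds for all $\chi\in R$, and $\Psi^k$ commutes with $\Tr$. So $e^\lambda\hat u\mapsto e^{k\lambda}\widehat{\pi u}$ preserves inner products by \eqref{eq:inner}. It is onto because $k$ is invertible on $P_\ell$.
\end{proof}

Let $\Delta$ be the adjacency matrix of the Dynkin diagram $E_8$, and let $B_0$ and $B_1$ be its two color classes. The restrictions of $\Delta^2-1$ to $\Z B_0$ and $\Z B_1$ are
$$X_0=\begin{pmatrix}0&1&0&0\\1&1&1&0\\0&1&2&1\\0&0&1&0\end{pmatrix},\qquad
X_1=\begin{pmatrix}1&1&0&0\\1&1&1&1\\0&1&1&1\\0&1&1&0\end{pmatrix}.$$
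These graphs are known as nimreps of quantum $SO(3)$ \cite{EP18}. We use them over $\ssl_3$.

\begin{theorem}\label{thm:E8}
For $j=0,1$, the formula $\Pi_j(\chi_{\omega_1})=\Pi_j(\chi_{\omega_2})=X_j$ defines a natural diagram $G_j$ over $\ssl_3$ at level $27$. The graded covers $\widetilde G_0$ and $\widetilde G_1$ are connected and not isomorphic. However:
\begin{itemize}
\item[(1)] Their quantum root lattices are both isometric to $E_8^3$, with the same Coxeter translations.
\item[(2)] Their quantum root systems are isometric.
\end{itemize}
\end{theorem}

\begin{proof}
Here $n_c=30$. Put $\zeta=e^{2\pi i/30}$. By the list of exponents of $E_8$, the eigenvalues of $X_j$ are
$$1+\zeta^k+\zeta^{-k}=\chi_{\omega_1}(t_{k\rho})=\chi_{\omega_2}(t_{k\rho}),\qquad k=1,7,11,13.$$
So $\Pi_j$ is a representation of $R_{27}$, and its spectrum consists of these four points $t_{k\rho}$. The covers are connected, and only $\widetilde G_0$ has a double edge for $\omega_1$.

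We check that $G_j$ is natural. Let $\kappa=a\omega_1+b\omega_2\in\CL$, and put $c=30-a-b$ and $s(n)=\sin(n\pi/30)$. Since $k$ is odd,
\begin{equation}\label{eq:sines}
\chi_{\kappa-\rho}(t_{k\rho})=\frac{s(ka)\,s(kb)\,s(kc)}{s(k)^2\,s(2k)}.
\end{equation}
So $\Pi_j(\chi_{\kappa-\rho})$ is symmetric in $a,b,c$, and we may assume that $a\le b\le c$.

Suppose that $c\ge14$. The restriction of $\chi_{\kappa-\rho}$ to the principal $\ssl_2$ is a sum of irreducible characters of odd dimensions $n\le2(a+b)-3\le29$. So $\Pi_j(\chi_{\kappa-\rho})$ is the restriction to $\Z B_j$ of a sum of matrices $U_n(\Delta)$, where $U_n(2\cos\theta)=\sin n\theta/\sin\theta$. These matrices are nonnegative for $n\le29$, as $E_8$ is a natural diagram over $\ssl_2$ at level $28$.

Suppose that $c\le13$. Then $a\ge4$, $b\ge9$ and $c\ge10$. So the eigenvalue \eqref{eq:sines} for $k=1$ is at least
$$\frac{s(4)s(9)s(10)}{s(1)^2s(2)}>125.$$
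For $k=7,11,13$ the denominator in \eqref{eq:sines} exceeds $0.44$, $0.62$ and $0.38$ respectively. So the other eigenvalues have absolute value less than $3$. To three decimals, the eigenvectors of $X_0$ and $X_1$ for $k=1$ are
$$(1,\,2.956,\,4.783,\,1.618)\quad\text{and}\quad(1,\,1.956,\,1.618,\,1.209).$$
Both have square length less than $36$, so every entry of $E_{t_\rho}$ exceeds $1/36$. Hence every entry of $\Pi_j(\chi_{\kappa-\rho})$ exceeds $125/36-3>0$.

By Lemma \ref{lem:cover}, it suffices to prove (1) and (2) for the full lattices and the full root systems of the $G_j$.

(1) Let $L$ be the root lattice $E_8$, with simple roots $\beta_u$. Let $r_j$ be the product of the reflections in the $\beta_u$ with $u\in B_j$, and let $C=r_0r_1$. In the basis of simple roots, $r_0+r_1=\Delta$. So $C+C^{-1}=\Delta^2-2$. Define polynomials $p_n$ by $p_n(z+z^{-1})=z^n+z^{-n}$. For $u,v\in B_j$ we have $(\beta_u,\beta_v)=2\delta_{u,v}$ and $r_j\beta_u=-\beta_u$. Since $r_jCr_j=C^{-1}$,
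$$(\beta_u,C^n\beta_v)=\tfrac12(\beta_u,(C^n+C^{-n})\beta_v)=p_n(X_j-1)_{u,v}.$$

Put $\alpha_0=-\alpha_1-\alpha_2$. For $\lambda\in P$, put $n_i=(\lambda,\alpha_i)$. The orbit $W\rho$ consists of the six roots $\pm\alpha_i$, so \eqref{eq:inner} gives
$$\langle\hat u,e^\lambda\hat v\rangle=\sum_{i=0}^2p_{n_i}(X_j-1)_{u,v}.$$
Therefore
$$e^\lambda\hat u\mapsto(C^{n_0}\beta_u,\,C^{n_1}\beta_u,\,C^{n_2}\beta_u)$$
defines an isometric embedding of the lattice $\Lambda$ of $G_j$ into $L^3$. It carries $\vartheta_\lambda$ to $(C^{n_0},C^{n_1},C^{n_2})$, which does not depend on $j$. Both lattices have rank $24$. The numbers $|D(t_{k\rho})|=|1-\zeta^k|^2|1-\zeta^{2k}|$ are algebraic units, because $30$ and $15$ are not prime powers. By Theorem \ref{thm:lattice}(3), $\Lambda$ is unimodular. So the embedding is onto.

(2) Since $\zeta^{15k}=-1$, we have
$$\Pi_0(\Psi^{13}\chi_{\omega_i})=3-(X_0-1)^2=\begin{pmatrix}1&1&-1&0\\1&1&-1&-1\\-1&-1&0&0\\0&-1&0&1\end{pmatrix}.$$
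In the ordered basis $(-e_4,e_2,e_1,-e_3)$ this operator has matrix $X_1$. Now apply Lemma \ref{lem:adams} with $k=13$.
\end{proof}

\begin{theorem}\label{thm:sp4}
There are two non-isomorphic connected natural $P/Q$-graded diagrams over $\ssp_4$ at level $3$, and an isometry between their quantum root systems that commutes with $\vartheta_\alpha$ for every long root $\alpha$.
\end{theorem}

\begin{proof}
Here $n_c=6$, $P=\Z^2$, $Q^\vee=2\Z^2$ and $\CL=\{(a,b):6>a>b>0\}$. At $t_{(a,b)}$ we have $\chi_{\omega_1}=x+y$ and $\chi_{\omega_2}=1+xy$, where $x=2\cos(a\pi/6)$ and $y=2\cos(b\pi/6)$. At the points $(2,1)$, $(5,2)$ and $(4,2)$, both characters take the values $1+\sqrt3$, $1-\sqrt3$ and $0$ respectively. These are the eigenvalues of
$$Y_0=\begin{pmatrix}0&0&1\\0&0&1\\1&1&2\end{pmatrix}\qquad\text{and}\qquad
Y_1=\begin{pmatrix}1&1&1\\1&1&1\\1&1&0\end{pmatrix}.$$
So $\Pi_j(\chi_{\omega_1})=\Pi_j(\chi_{\omega_2})=Y_j$ defines an integral diagram $G_j$. Let $\sigma$ exchange the first two basis vectors. For $Y=Y_j$ we have $Y\sigma=Y$ and $Y^2=2Y+1+\sigma$. The fusion rules then give the following matrices $\Pi_j(\chi_{\kappa-\rho})$:
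$$\begin{array}{cccccccccc}
(2,1)&(3,1)&(3,2)&(4,1)&(4,2)&(4,3)&(5,1)&(5,2)&(5,3)&(5,4)\\ \hline
1&Y&Y&Y+\sigma&Y+1+\sigma&Y&Y&Y+1&Y&\sigma
\end{array}$$
So both diagrams are natural. Their graded covers are connected, and only $\widetilde G_0$ has a double edge for $\omega_1$.

The map $t\mapsto t^7$ exchanges the $W$-orbits of the first two points of the spectrum and fixes the third. Hence $\Pi_0(\Psi^7\chi_{\omega_i})=1+\sigma-Y_0$. This matrix becomes $Y_1$ when the sign of the third basis vector is changed. Lemmas \ref{lem:adams} and \ref{lem:cover} give an isometry of the quantum root systems that carries $\vartheta_\alpha$ to $\vartheta_\alpha^7$. For a long root, $\vartheta_\alpha^7=\vartheta_\alpha$.
\end{proof}

\begin{remark}
The two graded covers in Theorem \ref{thm:sp4} have the exponents of the conformal embedding $B_2\subset D_5$. Compare the two graphs with six vertices found for that embedding in \cite{CRT10}.
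\end{remark}

\section{Fermat curves}\label{sec:fermat}

In this section $\g=\ssl_3$ and $A=Q$. With $\alpha_0=-\alpha_1-\alpha_2$, the Weyl denominator is
\begin{equation}\label{eq:D3}
D=(1-e^{\alpha_0})(1-e^{\alpha_1})(1-e^{\alpha_2}).
\end{equation}
It has degree zero, and $\bar D=-D$. So $D$ is an invertible skew-symmetric operator on $\RR\Lambda_0$. Put $|D|=(-D^2)^{1/2}$.

\begin{definition}
For an integral diagram $G$, let $\Jac(G)$ be the torus $\RR\Lambda_0/\Lambda_0$ with the complex structure $I=-D|D|^{-1}$.
\end{definition}

Let $F$ be the Fermat curve $z_0^{n_c}+z_1^{n_c}+z_2^{n_c}=0$, and let $u_i$ multiply $z_i$ by $e^{2\pi\sqrt{-1}/n_c}$. We use the following theorem of Pham \cite{Pha65}, in the form of \cite[Corollary 2.2]{Loo10}. As a module over the group $H$ generated by the $u_i$, the lattice $H_1(F,\Z)$ is generated by one class $\gamma$, whose intersection numbers satisfy
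\begin{equation}\label{eq:pham}
\sum_{h\in H}(\gamma\cdot h\gamma)\,h=\pm(1-u_0)(1-u_1)(1-u_2).
\end{equation}

\begin{theorem}\label{thm:fermat}
Let $G$ be a $P/Q$-graded integral diagram over $\ssl_3$.
\begin{itemize}
\item[(1)] $(\Jac(G),\Omega)$ is a principally polarized abelian variety of dimension $|B|$. The Coxeter translations are automorphisms of it.
\item[(2)] The tangent space of $\Jac(G)$ is the sum of the distinct characters $t_\kappa|_Q$, $\kappa\in\CL$, with multiplicities $m_\Pi(t_\kappa)$.
\item[(3)] If $G$ is the type $A$ diagram, given by the regular representation of $R_\ell$, then $\Jac(G)$ is the Jacobian of $F$ as a principally polarized abelian variety.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The form $\Omega$ is alternating. The decomposition \eqref{eq:induced} is orthogonal for $\Omega$, so $\Omega$ is unimodular on $\Lambda_0$ by Theorem \ref{thm:lattice}(2). The operator $I$ is orthogonal and commutes with $D$. So
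$$\Omega(Ix,Iy)=\Omega(x,y),\qquad\Omega(Ix,x)=\langle x,|D|^{-1}x\rangle>0\quad\text{for }x\ne0.$$
These are the Riemann relations. The rank of $\Lambda_0$ is $2|B|$, and the Coxeter translations preserve $I$ and $\Omega$.

(2) By Theorem \ref{thm:ring}, $t|_Q$ has multiplicity $m_\Pi(t)$ in $V_0$. For $t\in T_{\ell,0}$, write $t^{\alpha_j}=e^{2\pi ia_j/n_c}$ with $0<a_j<n_c$. Then $a_0+a_1+a_2$ is $n_c$ or $2n_c$. The characters of $Q$ with sum $n_c$ are the $t_\kappa|_Q$ with $\kappa=a_1\omega_1+a_2\omega_2\in\CL$, and the others are their complex conjugates. For $\kappa\in\CL$,
$$D(t_\kappa)=\prod_{\alpha>0}2i\sin\frac{\pi(\kappa,\alpha)}{n_c}=-i\,|D(t_\kappa)|.$$
So $I$ acts by $i$ exactly on the characters $t_\kappa|_Q$.

(3) Here $\Lambda_0$ is generated over $\Z[Q]$ by the root $\hat1$. By \eqref{eq:inner} and (V2), $\Omega(\hat1,e^\lambda\hat1)$ equals $\varepsilon(w)$ if $\lambda=w\rho$ in $P_\ell$, and it is zero otherwise. Thus
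\begin{equation}\label{eq:gram}
\sum_{\lambda\in Q/n_cQ}\Omega(\hat1,e^\lambda\hat1)\,e^\lambda=D.
\end{equation}
The Riemann form of the Jacobian of $F$ is the intersection form, up to a sign convention. Inverting all $u_i$ changes the sign of the right side of \eqref{eq:pham}. So by \eqref{eq:D3}, one of the two identifications $e^{\alpha_i}\mapsto u_i^{\pm1}$ of $Q/n_cQ$ with $H$ turns \eqref{eq:gram} into the corresponding formula for the Riemann form and $\gamma$. Both forms are invariant and nondegenerate. Hence $\hat1\mapsto\gamma$ extends to an equivariant isomorphism $\Lambda_0\to H_1(F,\Z)$ that preserves the forms.

Transport the complex structure of the Jacobian to $\RR\Lambda_0$. It commutes with $Q$, and every character has multiplicity at most one. So it equals $\pm I$ on the real plane that belongs to each pair of conjugate characters. The positivity of the Riemann form forces the sign $+$.
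\end{proof}

\begin{remark}
Every map that commutes with the Coxeter translations commutes with $I$. So two diagrams have the same exponents if and only if their abelian varieties are equivariantly isogenous. For the same reason, $\Jac(G)$ is always isogenous to a product of factors of the Jacobian of $F$.
\end{remark}

\section{Summary}\label{sec:summary}

\textbf{Main results:}
Let $\g$ be a simple Lie algebra, $\ell$ a level, and $Q\subseteq A\subseteq P$. Let $G=(\Pi,B)$ be a $P/A$-graded integral diagram, with quantum root system $\cS_0$, quantum root lattice $\Lambda_0$ and Coxeter translations $\vartheta_\lambda$, $\lambda\in A$.

The lattice $\Lambda_0$ is the part of degree zero of $\Z[P]\otimes_{\Z[P]^W}\Z B$. It has a basis of roots, and $\prod_{\alpha>0}(1-\vartheta_\alpha)$ maps $\Lambda_0^*$ onto $\Lambda_0$ (Theorem \ref{thm:lattice}). Over every commutative ring, the joint eigenspaces of the Coxeter translations are isomorphic to the joint eigenspaces of the adjacency matrices (Theorem \ref{thm:ring}).

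Liu and Wu showed that the complex representation $(V_0,\vartheta)$ carries the same information as the spectrum of $G$. Our main theorem is that, for natural diagrams,
$$G\cong G'\iff(\cS_0,\vartheta)\cong(\cS_0',\vartheta).$$
For connected diagrams, every isomorphism on the right comes from one on the left, up to a translation and a sign (Theorem \ref{thm:main}).

If $\g$ is of type $ADE$ and $n_c$ is a prime, or a prime power coprime to $|W|$, then the Euclidean lattice $\Lambda_0$ with its Coxeter translations already determines a connected natural diagram (Theorem \ref{thm:prime}). In general it does not, and neither does $\cS_0$ alone (Theorem \ref{thm:E8}). Outside type $ADE$, the translations by long roots do not suffice (Theorem \ref{thm:sp4}).

Over $\ssl_3$, the exponents of a graded diagram are the characters on the tangent space of the principally polarized abelian variety $\Jac(G)$. For the type $A$ diagram, this is the Jacobian of the Fermat curve of degree $n_c$ (Theorem \ref{thm:fermat}).

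Two questions remain open. We do not know whether $(\Lambda_0,\vartheta)$ separates the quivers of module categories at every level, since the diagrams of Theorem \ref{thm:E8} are not claimed to come from module categories. We also do not know whether $\cS_0$ alone determines the exponents up to an automorphism of $\g$.

\begin{thebibliography}{BCIR97}

\bibitem[BCIR97]{BCIR97} M. Bauer, A. Coste, C. Itzykson and P. Ruelle, \emph{Comments on the links between $su(3)$ modular invariants, simple factors in the Jacobian of Fermat curves, and rational triangular billiards}, J. Geom. Phys. \textbf{22} (1997), 134--189.

\bibitem[CIZ87]{CIZ87} A. Cappelli, C. Itzykson and J.-B. Zuber, \emph{The A-D-E classification of minimal and $A_1^{(1)}$ conformal invariant theories}, Comm. Math. Phys. \textbf{113} (1987), 1--26.

\bibitem[Coq17]{Coq17} R. Coquereaux, \emph{Theta functions for lattices of $SU(3)$ hyper-roots}, arXiv:1708.00560.

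\bibitem[Coq24]{Coq24} R. Coquereaux, \emph{$SU(3)$ higher roots and their lattices}, arXiv:2409.02926.

\bibitem[CRT10]{CRT10} R. Coquereaux, R. Rais and E. H. Tahri, \emph{Exceptional quantum subgroups for the rank two Lie algebras $B_2$ and $G_2$}, arXiv:1001.5416.

\bibitem[Cox51]{Cox51} H. S. M. Coxeter, \emph{The product of the generators of a finite group generated by reflections}, Duke Math. J. \textbf{18} (1951), 765--782.

\bibitem[DZ90]{DZ90} P. Di Francesco and J.-B. Zuber, \emph{$SU(N)$ lattice integrable models associated with graphs}, Nuclear Phys. B \textbf{338} (1990), 602--646.

\bibitem[Dor93]{Dor93} P. Dorey, \emph{Partition functions, intertwiners and the Coxeter element}, Internat. J. Modern Phys. A \textbf{8} (1993), 193--208.

\bibitem[EP18]{EP18} D. E. Evans and M. Pugh, \emph{Classification of module categories for $SO(3)_{2m}$}, arXiv:1804.07714.

\bibitem[Gab80]{Gab80} P. Gabriel, \emph{Auslander--Reiten sequences and representation-finite algebras}, Lecture Notes in Math. \textbf{831}, Springer, 1980, 1--71.

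\bibitem[Gan02]{Gan02} T. Gannon, \emph{Boundary conformal field theory and fusion ring representations}, Nuclear Phys. B \textbf{627} (2002), 506--564.

\bibitem[HLS10]{HLS10} M. Harada, G. D. Landweber and R. Sjamaar, \emph{Divided differences and the Weyl character formula in equivariant $K$-theory}, Math. Res. Lett. \textbf{17} (2010), 507--527.

\bibitem[Kac90]{Kac90} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KL87]{KL87} D. Kazhdan and G. Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. \textbf{87} (1987), 153--215.

\bibitem[KT10]{KT10} A. Kirillov, Jr. and J. Thind, \emph{Coxeter elements and periodic Auslander--Reiten quiver}, J. Algebra \textbf{323} (2010), 1241--1265.

\bibitem[Kit93]{Kit93} Y. Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge University Press, 1993.

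\bibitem[LW18]{LW} Z. Liu and J. Wu, \emph{Antisymmetric characters and Fourier duality}, arXiv preprint, May 2018.

\bibitem[Loo10]{Loo10} E. Looijenga, \emph{Fermat varieties and the periods of some hypersurfaces}, arXiv:1005.1733.

\bibitem[Ocn02]{Ocn02} A. Ocneanu, \emph{The classification of subgroups of quantum $SU(N)$}, Quantum symmetries in theoretical physics and mathematics (Bariloche, 2000), Contemp. Math. \textbf{294} (2002), 133--159.

\bibitem[Pha65]{Pha65} F. Pham, \emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales}, Bull. Soc. Math. France \textbf{93} (1965), 333--367.

\bibitem[RTW93]{RTW93} P. Ruelle, E. Thiran and J. Weyers, \emph{Implications of an arithmetical symmetry of the commutant for modular invariants}, Nuclear Phys. B \textbf{402} (1993), 693--708.

\bibitem[Spr74]{Spr74} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

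\bibitem[Ste75]{Ste75} R. Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975), 173--177.

\bibitem[Zub96]{Zub96} J.-B. Zuber, \emph{Graphs and reflection groups}, Comm. Math. Phys. \textbf{179} (1996), 265--294.

\end{thebibliography}

\end{document}
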